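# Green's identity and normal derivatives for nonlocal operators with heterogeneous localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonlocal $p$-Laplace operators whose range of interaction vanishes at the boundary of a Lipschitz domain. We extend the Green's identity of Scott and Du from $p\ge2$ and $C^2$ functions to all $1<p<\infty$, to $C^1$ functions, and to the optimal range of spaces $W^{2,r}$, with convergence in norm. For an arbitrary admissible Lipschitz range of interaction, we determine exactly when the boundary flux exists as a logarithmic mean and when it is the classical flux. On $C^{1,\alpha}$ domains, we show that weak solutions with integrable Poisson data and $C^{1,\alpha}$ boundary values have a gradient at almost every boundary point and satisfy the identity with the pointwise flux. The identity then extends by continuity to the whole natural domain of the operator.

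## 1. Introduction

We consider operators on a bounded domain $\Omega\subset\mathbb R^n$ of the form
$$
\mathcal Lu(x)=\mathrm{p.v.}\int_\Omega\big(\gamma(x,y)+\gamma(y,x)\big)\,\phi\Big(\frac{u(x)-u(y)}{|x-y|}\Big)\frac{\mathrm dy}{|x-y|},\qquad \gamma(x,y)=\frac1{h(x)^n}\,k\Big(\frac{y-x}{h(x)}\Big).\tag{1.1}
$$
The model nonlinearity is $\phi(t)=|t|^{p-2}t$. The *horizon* $h$ vanishes on $\partial\Omega$, which allows classical boundary conditions to be imposed. The trace theory for such models was developed in [17, 6], and their variational theory in [13].

Scott and Du [14, Theorem 1.1] proved a Green's identity for $\mathcal L$ whose boundary term is an integral over $\partial\Omega$. They assume that $p\ge2$, $u\in C^2(\overline\Omega)$ and $h=\delta q(\lambda)$. Here $q\in C^2$ vanishes to a finite integer order at $0$, and $\lambda$ is a generalized distance with inward normal derivative one. They obtain the identity as a weak-$*$ limit of truncated operators.

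They also treat $u\in W^{2,r}$ for the linear operator, when $h\in W^{2,\infty}$ and the kernel is not too singular. That version is used in the recent error analysis of Han, Scott and Tian [7]. The flux of a weak solution appears in [14, 7] as a distribution, and the conclusion of [14] asks for a systematic treatment of the identity in more general function spaces.

We give such a treatment. Theorems 1.1 and 1.2 improve the identity itself. Theorems 1.3 and 1.4 prove it for weak solutions, with no regularity assumed in the interior.

### 1.1. Nonlocal function spaces

Throughout, $1<p<\infty$, $n\ge1$, and $\Omega$ is a bounded Lipschitz domain with outward normal $\nu$ and surface measure $\sigma$. We write $d=\operatorname{dist}(\cdot,\partial\Omega)$ and $B$ for the unit ball. We always assume the following.

- $(\mathrm A_h)$ The function $h:\mathbb R^n\to[0,\infty)$ is Lipschitz with constant $\kappa<1$, and $\{h>0\}=\Omega$.
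- $(\mathrm A_k)$ $k(z)=\rho(|z|)|z|^{p-\beta}$ with $\beta<n+p$. The function $\rho\ge0$ is bounded, vanishes on $[1,\infty)$, and has a positive lower bound on some interval $[0,c_\rho]$.
- $(\mathrm A_\phi)$ The function $\phi$ is odd, and for $s\ne t$
$$c(|s|+|t|)^{p-2}\le\frac{\phi(s)-\phi(t)}{s-t}\le C(|s|+|t|)^{p-2}.$$

These cover the setting of [14], where $\phi=\Phi_p'$. We read the support condition on $\rho$ there as a lower bound near $0$, which its equivalence of seminorms requires.

A *bond* is a pair $(x,z)\in\Omega\times B$, with ends $x$ and $x_z=x+h(x)z$. Put
$$
\omega=\frac z{|z|},\qquad \mathrm dm=k(z)\,\mathrm dz\,\mathrm dx,\qquad Du(x,z)=\frac{u(x_z)-u(x)}{h(x)|z|}.
$$
In integrals against $m$, functions on $\Omega$ are evaluated at $x$ unless indicated otherwise. The energy space is
$$\mathfrak W=\{u\in L^p(\Omega):Du\in L^p(m)\},$$
with its natural norm. For the horizons of [14] this is the space $\mathfrak W^{\beta,p}[\delta;q](\Omega)$, by [14, Theorem 2.1]. It has a trace operator $T$ (Lemma 2.2).

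### 1.2. The nonlocal operator

For $u,v\in\mathfrak W$ let $\mathcal B(u,v)=\int\phi(Du)Dv\,\mathrm dm$. Let $\mathcal L^\varepsilon$ be the operator (1.1) with $k$ replaced by $k\mathbf 1_{\{|z|>\varepsilon\}}$. By Fubini's theorem,
$$
\int_\Omega v\,\mathcal L^\varepsilon u\,\mathrm dx=\int_{|z|>\varepsilon}\phi(Du)Dv\,\mathrm dm\qquad\text{for compactly supported }v\in L^p(\Omega).\tag{1.2}
$$
Thus $\mathcal L^\varepsilon u$ converges to the distribution $\mathcal Lu=\mathcal B(u,\cdot)$ on $\Omega$.

For $0\le a\le\kappa$, $\xi\in\mathbb R^n$ and a unit vector $\nu$, the boundary flux is
$$
\begin{aligned}
BF_a(\xi,\nu)&=\int_Bk(z)\,\phi(\xi\cdot\omega)\,\omega\cdot\nu\int_0^1\frac{\mathrm d\tau}{1-\tau a\,\nu\cdot z}\,\mathrm dz\\
&=\int_Bk(z)\,\phi(\xi\cdot\omega)\,\omega\cdot\nu\;\frac{\operatorname{artanh}(a\,\nu\cdot z)}{a\,\nu\cdot z}\,\mathrm dz .
\end{aligned}\tag{1.3}
$$
The two forms agree by the symmetry $z\mapsto-z$. This is the flux found in [14], where $a=\delta q'(0)$. For $a=0$ it is the classical flux $\mathcal A(\xi)\cdot\nu$, where $\mathcal A(\xi)=\int_Bk\,\phi(\xi\cdot\omega)\,\omega\,\mathrm dz$.

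We replace the structural hypotheses on $h$ by the following condition.

- $(\mathrm A_{\rm slope})$ For a.e. $y\in\partial\Omega$, either $h/d$ has a nontangential limit $a(y)>0$, or $\nabla h$ has nontangential limit $0$. In the second case we set $a(y)=0$.

Let $Y$ denote either $C^1(\overline\Omega)$ or $W^{2,r}(\Omega)$, where $r<\infty$ and
$$
r\ge\max\Big\{1,\ \frac{np}{n+p},\ \frac{n(p-1)}{n+p-2}\Big\},\qquad\text{with } r>\frac n2\text{ if }p=n.\tag{1.4}
$$

**Theorem 1.1 (Nonlocal Green's identity).** *Assume $(\mathrm A_{\rm slope})$ and let $u\in Y$. As $t\to0$ and $\varepsilon\to0$ independently, $\mathbf 1_{\{d>t\}}\mathcal L^\varepsilon u$ converges in the norm of $\mathfrak W^*$, and*
$$
\lim_{t,\varepsilon\to0}\int_{\{d>t\}}v\,\mathcal L^\varepsilon u\,\mathrm dx=\mathcal B(u,v)-\int_{\partial\Omega}BF_a(\nabla u,\nu)\,Tv\,\mathrm d\sigma\qquad\forall v\in\mathfrak W .
$$

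This contains [14, Theorem 1.1], and the range (1.4) is optimal; see Section 1.4.

To remove $(\mathrm A_{\rm slope})$, we average the cutoffs $\chi_t=\mathbf 1_{\{d>t\}}$. Fix a small $t_0=t_0(\Omega)$, put $L=\log(t_0/t)$, and define
$$
\bar\chi_t=\frac1L\int_t^{t_0}\chi_\tau\,\frac{\mathrm d\tau}\tau,\qquad
\mathcal M_t(u,v)=\frac1L\int_{\{t<d<t_0\}}BF_{h/d}(\nabla u,-\nabla d)\,v\,\frac{\mathrm dx}{d}.
$$
The functional $\bar\chi_t\mathcal Lu\in\mathfrak W^*$ is $v\mapsto\mathcal B(u,\bar\chi_tv)$.

**Theorem 1.2 (General horizons).** *Without assuming $(\mathrm A_{\rm slope})$, the following hold as $t\to0$.*

1. *For every $u\in Y$, $\ \bar\chi_t\mathcal Lu-\mathcal B(u,\cdot)+\mathcal M_t(u,\cdot)\to0$ in the norm of $\mathfrak W^*$.*
2. *$\mathcal M_t(u,v)\to\int_{\partial\Omega}\mathcal A(\nabla u)\cdot\nu\,v\,\mathrm d\sigma$ for all $u,v\in C^1(\overline\Omega)$ if and only if*
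$$\frac1L\int_{\{t<d<t_0\}}\Big(\frac hd\Big)^2\frac{\mathrm dx}d\to0 .$$
3. *On $\Omega=(0,1)$ there is a horizon $h\asymp d$ for which, with $u(x)=v(x)=x$, neither $\mathcal M_t(u,v)$ nor the truncated integrals of Theorem 1.1 converge.*

So the averaged truncations converge exactly when $\mathcal M_t$ does. If $\mathcal Lu\in L^1(\Omega)$ and $v$ is bounded, they converge to $\int_\Omega v\,\mathcal Lu$. In that case the identity holds for every horizon, with boundary term $\lim\mathcal M_t(u,v)$.

### 1.3. Nonlocal boundary-value problems

Weak solutions need not belong to $Y$. When $\beta<n$, they need not even be weakly differentiable. To treat them we assume:

- $(\mathrm A_{\rm reg})$ For some $\alpha\in(0,1)$, the boundary $\partial\Omega$ is of class $C^{1,\alpha}$, and $|\nabla^2h|\le Cd^{\alpha-1}$ in $\Omega$ near $\partial\Omega$.

Then $\nabla h$ extends continuously to $\partial\Omega$, where it equals $-a\nu$, and $(\mathrm A_{\rm slope})$ holds.

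A vector $\xi$ is the *approximate gradient* $\nabla u(y)$ at $y\in\partial\Omega$ if, for every $\eta>0$, the set
$$\{x\in\Omega:|u(x)-Tu(y)-\xi\cdot(x-y)|>\eta|x-y|\}$$
has density zero at $y$.

**Theorem 1.3 (Normal derivatives of weak solutions).** *Assume $(\mathrm A_{\rm reg})$. Let $u\in\mathfrak W$ satisfy $\mathcal Lu=f\in L^1(\Omega)$ and $Tu\in C^{1,\alpha}(\partial\Omega)$. Then $u$ has an approximate gradient at a.e. point of $\partial\Omega$, the function $BF_a(\nabla u,\nu)$ belongs to $L^1(\partial\Omega)$, and*
$$
\int_\Omega fv\,\mathrm dx=\mathcal B(u,v)-\int_{\partial\Omega}BF_a(\nabla u,\nu)\,Tv\,\mathrm d\sigma\qquad\forall v\in\mathfrak W\cap L^\infty(\Omega).
$$

The *natural domain* of the operator is $\mathcal D=\{u\in\mathfrak W:\mathcal Lu\in L^{p'}(\Omega)\}$. We give it the metric $\|u_1-u_2\|_{\mathfrak W}+\|\mathcal Lu_1-\mathcal Lu_2\|_{L^{p'}}$.

**Theorem 1.4 (The identity on the natural domain).** *There is a unique map $N:\mathcal D\to[W^{1-1/p,p}(\partial\Omega)]^*$ such that*
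$$
\int_\Omega v\,\mathcal Lu\,\mathrm dx=\mathcal B(u,v)-\langle Nu,Tv\rangle\qquad\forall u\in\mathcal D,\ v\in\mathfrak W .
$$
*It is continuous and onto. Under $(\mathrm A_{\rm reg})$, the functions with $C^{1,\alpha}$ trace are dense in $\mathcal D$, and $N$ is the unique continuous extension of the pointwise flux $u\mapsto BF_a(\nabla u,\nu)$.*

The construction of $N$ is routine; the content lies in the last sentence. It gives the Neumann condition $BF_a(\nabla u,\nu)=g$ the same meaning as in the local theory of Lions and Magenes [11]. Since $N$ is onto, for $n\ge2$ the flux need not be a function. Some hypothesis on the trace is therefore necessary in Theorem 1.3.

Several ideas come from earlier work.

- The convolutions of Section 2 are variants of those in [13]. The cancellation in Lemma 5.1 is from [14, Section 5].
- The field $S$ in Section 4.1 is a variable-horizon form of the peridynamic stress of Lehoucq and Silling [10], which goes back to Irving and Kirkwood [9].
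- Lemma 5.2 is a nonlocal Kato inequality up to the boundary. For local operators, see Brezis and Ponce [3], Ancona [2], and Horiuchi and Kumlin [8].
- We apply that inequality to a one-parameter family of comparison functions and then blow up at boundary points. This is modeled on Vasseur's proof of strong traces for conservation laws [18].

Svinger [16] proves boundary regularity for a linear operator with vanishing horizon. Its scaling is different, and its solutions behave like $d^{2s-1}$.

### 1.4. Examples

*Example 1: the horizons of [14].* Let $h=\delta q(\lambda)$ with $q\in C^1$ and $\lambda\asymp d$ Lipschitz. If $q'(0)=0$, then $\nabla h\to0$ at $\partial\Omega$, so $(\mathrm A_{\rm slope})$ holds with no further condition on $\lambda$. If $q'(0)>0$, the normal derivative condition of [14] gives $(\mathrm A_{\rm slope})$ with $a=\delta q'(0)$.

The truncation in [14] also removes the set $\{q(\lambda)\le\varepsilon\}$. Under the hypotheses there, this set lies in $\{d\le t\}$ for $t=1/|\log\varepsilon|$ and small $\varepsilon$. So Theorem 1.1 contains that result.

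On a $C^{1,1}$ domain, $(\mathrm A_{\rm reg})$ holds for $h=\delta d$ and for $h=\delta d^{1+\alpha}$, with $\delta$ small.

*Example 2: optimality of (1.4).* Let $n\ge2$ and $\Omega=\{x_n>0\}$ near $0$. If $r\ge1$ violates (1.4), one of the following choices, cut off away from $0$, gives $u\in W^{2,r}$ and $v\in W^{1,p}\subset\mathfrak W$ for which the boundary integral diverges.

- If $r<\frac{n(p-1)}{n+p-2}$, take $u=x_n|x|^{-(n-1)/(p-1)}$ and $v=1$.
- If $r<\frac{np}{n+p}$, take $u=x_n|x|^{-s}$ and $v=|x|^{s(p-1)+1-n}$, with $s$ slightly above $n/p$.
- If $p=n$ and $r=n/2$, take $u=x_n|x|^{-1}|\log|x||^{-s}$ and $v=|\log|x||^{s'}$, with $s$ slightly above $2/n$ and $s'$ slightly below $1-1/n$.

In particular, outside (1.4) the linear $W^{2,r}$ identity of [14] has to be read with more regular test functions.

Sections 2 and 3 contain preliminary estimates. Theorems 1.1 and 1.2 are proved in Section 4, Theorem 1.3 in Section 5, and Theorem 1.4 in Section 6.

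## 2. Background on the nonlocal function space

### 2.1. Bonds and boundary layers

For $z\in B$, the map $\zeta_z(x)=x+h(x)z$ is the identity plus a contraction, and it fixes $\mathbb R^n\setminus\Omega$. Hence it is a bi-Lipschitz bijection of $\Omega$, with Jacobian $1+\nabla h\cdot z\in[1-\kappa,1+\kappa]$. Also $h\le\kappa d$, and along a bond $h$ and $d$ change by factors in $[1-\kappa,1+\kappa]$. We use
$$
D(wv)=w(x_z)Dv+v(x)Dw,\qquad Dv=\int_0^1\nabla v(\zeta_{\tau z}x)\cdot\omega\,\mathrm d\tau\quad(v\in W^{1,1}_{\rm loc}).\tag{2.1}
$$
The second formula shows that $W^{1,p}\subset\mathfrak W$. It also shows that $Du(\cdot,z)$ is bounded in $W^{1,r}$ by $C\|u\|_{W^{2,r}}$, uniformly in $z$.

Choose $t_0$ so that finitely many charts, in which $\Omega=\{x_n>\varphi(x')\}$, cover $\{d\le2t_0\}$. In such a chart, $\{d>t\}$ is the region above the graph of
$$\varphi_t(x')=\max_{|\xi|\le t}\big(\varphi(x'+\xi)+\sqrt{t^2-|\xi|^2}\big).$$
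The functions $\varphi_t$ are uniformly Lipschitz, and $0\le\varphi_{t+s}-\varphi_t\le Cs$. Thus $\partial_nd\ge c>0$, and integration along vertical lines gives
$$
\frac1s\int_{\{t<d<t+s\}}|w|\,\mathrm dx\le C\|w\|_{W^{1,1}(\Omega)},\qquad 0\le t<t+s\le2t_0.\tag{2.2}
$$

At a point $y$ where $\partial\Omega$ is differentiable,
$$
\nabla d(x)\to-\nu(y)\quad\text{as }x\to y\text{ nontangentially}.\tag{2.3}
$$
Indeed, $\nabla d(x)=(x-x^*)/d(x)$, where $x^*$ is a nearest boundary point. Moreover $\nu\cdot(x^*-y)=o(|x-y|)$ and $d(x)=-\nu\cdot(x-y)+o(|x-y|)$. Hence $-\nu\cdot\nabla d(x)\to1$.

### 2.2. Boundary-localized convolutions and traces

Fix $j\in C_c^\infty(\{1/2<|z|<1\})$ with $j\ge0$ and $\int j=1$. For $0<s\le c_\rho$ put
$$
K_sv(x)=\int j(z)\,v(x+sh(x)z)\,\mathrm dz,\qquad Q_sv(x)=s^{-n}\int_{s/2<|z|<s}|Dv(x,z)|\,\mathrm dz .
$$
We drop the index when $s=c_\rho$.

**Lemma 2.1.** *For $v\in\mathfrak W$ we have $\|K_sv\|_{L^p}\le C\|v\|_{L^p}$ and*
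$$
|\nabla K_sv|+\frac{|v-K_sv|}{sh}\le CQ_sv,\qquad (Qv)^p\le C\int_Bk\,|Dv|^p\,\mathrm dz,\tag{2.4}
$$
$$
\int_Bk(z)\,\|Q_{c_\rho|z|}v\|_{L^p}^p\,\mathrm dz\le C\|Dv\|_{L^p(m)}^p.\tag{2.5}
$$

*Proof.* The $L^p$ bound follows from the bound on the Jacobian of $\zeta_z$. The kernel of $K_s$ has integral one and is supported where $sh(x)/2<|y-x|<sh(x)$. Its $x$-gradient has integral zero and is bounded by $C(sh)^{-n-1}$. Subtracting $v(x)$ under the integral gives the first inequality in (2.4). The second follows from Hölder's inequality and the lower bound on $\rho$.

For (2.5), apply Jensen's inequality and Fubini's theorem. For $|z'|<c_\rho$, the integral of $k(z)|z|^{-n}$ over $\{|z'|<c_\rho|z|<2|z'|\}$ is at most $C|z'|^{p-\beta}\le Ck(z')$. ∎

Define $Tv$ to be the trace of $Kv\in W^{1,p}(\Omega)$, and let $\mathfrak W_0=\ker T$.

**Lemma 2.2.**

1. *$T:\mathfrak W\to W^{1-1/p,p}(\partial\Omega)$ is bounded and onto, and it extends the classical trace. Moreover $\int_{\{d<t\}}|v|^p\,\mathrm dx\le Ct\|v\|_{\mathfrak W}^p$.*
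2. *$\mathfrak W_0=\{v\in\mathfrak W:v/d\in L^p\}$. For $v\in\mathfrak W_0$ we have $\|v\|_{L^p}\le C\|Dv\|_{L^p(m)}$ and*
$$\int_{\{d<t\}}|v|^p\,\mathrm dx\le Ct^p\int_{\{d<Ct\}}|Dv|^p\,\mathrm dm .$$
3. *$C_c^\infty(\Omega)$ is dense in $\mathfrak W_0$. A bounded $v\in\mathfrak W_0$ has a uniformly bounded approximating sequence.*

*Proof.* By (2.4), $(v-Kv)/d\in L^p$. On a Lipschitz domain, a function $w\in W^{1,p}$ has zero trace if and only if $w/d\in L^p$. This gives the assertions about $T$ and $\mathfrak W_0$. The inequalities hold for $Kv$ by (2.2) and the classical Poincaré inequalities, and they pass to $v$ by (2.4).

For (3), let $\psi_t=\min\{1,(d/t-1)_+\}$. Since $|D\psi_t|\le Cd^{-1}\mathbf 1_{\{d<Ct\}}$, formula (2.1) shows that $\psi_tv\to v$ in $\mathfrak W$. On functions supported in a fixed compact subset of $\Omega$, the $p$-th power of the $\mathfrak W$-norm is comparable to
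$$\|v\|_{L^p}^p+\int_{|y|<1}\|v(\cdot+y)-v\|_{L^p}^p\,|y|^{-\beta}\,\mathrm dy .$$
Ordinary mollifications converge in this norm. ∎

Consequently, if $u\in\mathfrak W$ and $\mathcal Lu=f\in L^1(\Omega)$, then
$$
\mathcal B(u,v)=\int_\Omega fv\,\mathrm dx\qquad\text{for all bounded }v\in\mathfrak W_0.\tag{2.6}
$$
If $f\in L^{p'}$, this holds for all $v\in\mathfrak W_0$.

## 3. Estimates for the boundary flux

**Lemma 3.1.** *For $0<t\le t_0$ and $z\in B\setminus\{0\}$,*
$$\int_\Omega|w|\,|D\chi_t(x,z)|\,\mathrm dx\le C\|w\|_{W^{1,1}}.$$

*Proof.* Let $\chi^s=\min\{1,(d-t)_+/s\}$. By (2.1), a change of variables and (2.2),
$$
\int_\Omega|w||D\chi^s|\,\mathrm dx\le C\int_0^1\frac1s\int_{\{t<d<t+s\}}|w\circ\zeta_{\tau z}^{-1}|\,\mathrm dx\,\mathrm d\tau\le C\|w\|_{W^{1,1}} .
$$
Let $s\to0$ and use Fatou's lemma. ∎

The next estimate is uniform in the bond length $|z|$. This is what lets $t$ and $\varepsilon$ vanish independently. Let $\vartheta=\min\{1,p-1\}$, and for $u_1,u_2\in Y$ put
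$$\Theta=(\|u_1\|_Y+\|u_2\|_Y)^{p-1-\vartheta}\|u_1-u_2\|_Y^\vartheta .$$

**Lemma 3.2.** *For $v\in\mathfrak W$, $0<t\le t_0$ and measurable $E\subset B$,*
$$
\int_{\Omega\times E}|\phi(Du_1)-\phi(Du_2)|\,|v|\,|D\chi_t|\,\mathrm dm\le C\Theta\|v\|_{\mathfrak W}\Big(\int_Ek\Big)^{1/p'}.\tag{3.1}
$$
*For a unit vector $\omega$, the function $G=\phi(\nabla u_1\cdot\omega)-\phi(\nabla u_2\cdot\omega)$ satisfies*
$$
\int_{\partial\Omega}|G||Tv|\,\mathrm d\sigma+\frac1t\int_{\{d<t\}}|G||v|\,\mathrm dx\le C\Theta\|v\|_{\mathfrak W}.\tag{3.2}
$$

*Proof.* Let $\pi$ be any of the measures $|D\chi_t(\cdot,z)|\,\mathrm dx$, $\ t^{-1}\mathbf 1_{\{d<t\}}\mathrm dx$, or $\sigma$. Each satisfies $\int|w|\,\mathrm d\pi\le C\|w\|_{W^{1,1}}$. Set $\bar p=p(n-1)/(n-p)$ if $p<n$, and $\bar p=\infty$ if $p>n$. If $p=n$, let $\bar p$ be large and finite.

Apply the $W^{1,1}$ bound to powers of $|w|$ and use the Sobolev embedding. This gives
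$$
\|w\|_{L^{\bar p}(\pi)}\le C\|w\|_{W^{1,p}},\qquad \|w\|_{L^{(p-1)\bar p'}(\pi)}\le C\|w\|_{W^{1,r}} .
$$
For $r<n$, the second bound needs $(p-1)\bar p'\le r(n-1)/(n-r)$, which follows from (1.4). Condition (1.4) also gives $W^{1,r}\subset L^p$.

By $(\mathrm A_\phi)$, $|\phi(s)-\phi(s')|\le C(|s|+|s'|)^{p-1-\vartheta}|s-s'|^\vartheta$. Fix $z$ and let $F=\phi(Du_1)-\phi(Du_2)$. For either choice of $Y$, Hölder's inequality gives
$$\|F\|_{L^{p'}(\Omega)}+\|F\|_{L^{\bar p'}(\pi)}\le C\Theta .$$
Split $v=K_sv+(v-K_sv)$ with $s=c_\rho|z|$. Since $|D\chi_t|\le1/(h|z|)$, (2.4) gives $|v-K_sv||D\chi_t|\le CQ_sv$. Therefore
$$
\int_\Omega|F||v||D\chi_t|\,\mathrm dx\le C\Theta\big(\|K_sv\|_{W^{1,p}}+\|Q_sv\|_{L^p}\big)\le C\Theta\big(\|v\|_{L^p}+\|Q_sv\|_{L^p}\big).
$$
Integrate against $k$ over $E$, and use Hölder's inequality and (2.5). This proves (3.1). The same argument with $s=c_\rho$ proves (3.2), since $|v-Kv|\le Ct\,Qv$ on $\{d<t\}$. ∎

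**Lemma 3.3.** *The map $s\mapsto BF_a(\xi+s\nu,\nu)$ is strictly increasing and tends to $\pm\infty$ as $s\to\pm\infty$. Moreover*
$$|BF_a(\xi,\nu)-BF_0(\xi,\nu)|\le Ca^2|\xi|^{p-1}.$$
*If $|\xi|=1$ and $\xi\cdot\nu\ge c_0>0$, then $BF_a(\xi,\nu)-BF_0(\xi,\nu)\ge ca^2$, with $c>0$ independent of $a$, $\xi$ and $\nu$.*

*Proof.* The first claim holds for the integrand in (1.3) whenever $\omega\cdot\nu\neq0$. The upper bound follows from
$$b^2/3\le b^{-1}\operatorname{artanh}b-1\le Cb^2\qquad(|b|\le\kappa).$$
For the lower bound, pair $\omega$ with its reflection $\omega^*=\omega-2(\omega\cdot\nu)\nu$. By $(\mathrm A_\phi)$,
$$\big(\phi(\xi\cdot\omega)-\phi(\xi\cdot\omega^*)\big)\,\omega\cdot\nu\ge c|\omega\cdot\nu|^{\max\{p,2\}}.\qquad∎$$

## 4. Nonlocal Green's identity

### 4.1. Local boundary computations

**Lemma 4.1.** *Assume $(\mathrm A_{\rm slope})$. Let $P(x,z)$ be continuous on $\overline\Omega\times\mathbb R^n$ and vanish for $z$ outside a compact subset of $B\setminus\{0\}$. Then*
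$$
\lim_{t\to0}\int_\Omega\int_BP\,D\chi_t\,\mathrm dz\,\mathrm dx=-\int_{\partial\Omega}\int_BP(y,z)\,\omega\cdot\nu\int_0^1\frac{\mathrm d\tau}{1-\tau a\,\nu\cdot z}\,\mathrm dz\,\mathrm d\sigma(y).
$$

*Proof.* Let $\chi$ be Lipschitz. Use (2.1) and substitute $y=x+\tau h(x)z$ in the $z$-integral. This gives $\iint P\,D\chi=\int_\Omega S\cdot\nabla\chi\,\mathrm dy$, where
$$
S(y)=\int_0^1\int_\Omega P(x,z)\,\omega\,\frac{\mathrm dx}{(\tau h(x))^n}\,\mathrm d\tau,\qquad z=\frac{y-x}{\tau h(x)} .
$$
Put $x=y+\tau h(y)\xi$ and $H=h(x)/h(y)$. Then
$$
S(y)=-\int_0^1\int_{\mathbb R^n}P(x,-\xi/H)\,\frac{\xi}{|\xi|}\,H^{-n}\,\mathrm d\xi\,\mathrm d\tau .
$$
Where the integrand is nonzero, $|\xi|<H$ and $|H-1|\le\kappa|\xi|$. Hence $|\xi|\le(1-\kappa)^{-1}$ and $H\ge(1+\kappa)^{-1}$. So $S$ is bounded and continuous in $\Omega$. Taking $\chi=\chi^s$ as in Lemma 3.1 and letting $s\to0$, we obtain
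$$
\iint P\,D\chi_t=-\int_{\partial\{d>t\}}S\cdot\nu_t\,\mathrm d\sigma,\tag{4.1}
$$
where $\nu_t$ is the outward normal of $\{d>t\}$.

Let $y_0$ be a point where $\partial\Omega$ is differentiable and $(\mathrm A_{\rm slope})$ holds. We claim that $H\to(1-\tau a\,\nu\cdot\xi)_+$ as $y\to y_0$ nontangentially.

- If $a>0$, then $h(x)=a(-\nu\cdot(x-y_0))_++o(|x-y_0|)$ and $h(y)\asymp|y-y_0|$. The claim follows.
- If $a=0$, the Lipschitz constant of $h$ on each nontangential cone, truncated to $B_r(y_0)$, tends to zero with $r$. So $h(y)=o(|y-y_0|)$, the point $x$ stays in such a cone, and $H\to1$.

In the limiting integral, substitute $z=-\xi/H$. Then $H=(1-\tau a\,\nu\cdot z)^{-1}$ and $\mathrm d\xi=H^{n+1}\mathrm dz$. By dominated convergence, $S$ has the nontangential limit
$$
S_0(y_0)=\int_BP(y_0,z)\,\omega\int_0^1\frac{\mathrm d\tau}{1-\tau a\,\nu\cdot z}\,\mathrm dz .
$$
After a partition of unity, the surface integral in (4.1) is a sum of terms
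$$\int S(x',\varphi_t(x'))\cdot(\nabla\varphi_t,-1)\,\mathrm dx'.$$
The first factor converges boundedly a.e. to $S_0$. The second converges weak-$*$ in $L^\infty$ to $(\nabla\varphi,-1)$. The lemma follows. ∎

### 4.2. Proof of Theorem 1.1

By (1.2) and (2.1),
$$
\int_{\{d>t\}}v\,\mathcal L^\varepsilon u\,\mathrm dx=\int_{|z|>\varepsilon}\chi_t(x_z)\phi(Du)Dv\,\mathrm dm+\int_{|z|>\varepsilon}\phi(Du)\,v\,D\chi_t\,\mathrm dm.\tag{4.2}
$$
The first term converges to $\mathcal B(u,\cdot)$ in $\mathfrak W^*$, by Hölder's inequality and dominated convergence.

Let $BF_a^\varepsilon$ be (1.3) with the integral restricted to $|z|>\varepsilon$, and set
$$
\Delta_{t,\varepsilon}(v)=\int_{|z|>\varepsilon}\phi(Du)\,v\,D\chi_t\,\mathrm dm+\int_{\partial\Omega}BF_a^\varepsilon(\nabla u,\nu)\,Tv\,\mathrm d\sigma .
$$
By Lemma 3.2, $\Delta_{t,\varepsilon}\in\mathfrak W^*$ depends continuously on $u\in Y$, uniformly in $t$ and $\varepsilon$. By the same lemma with $u_2=0$, the bonds with $|z|<\varepsilon_0$ contribute at most $C(\int_{|z|<\varepsilon_0}k)^{1/p'}$ to the norm of either term. It therefore suffices to prove that $\|\Delta_{t,\varepsilon}\|_{\mathfrak W^*}\to0$ as $t\to0$, for $u\in C^\infty(\overline\Omega)$ and fixed $\varepsilon$.

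First, $D\chi_t$ vanishes unless $d(x)\le t/(1-\kappa)$. So (2.4) gives
$$|\Delta_{t,\varepsilon}(v-Kv)|\le C_\varepsilon\int_{\{d<Ct\}}Qv\,\mathrm dx\le C_\varepsilon t^{1/p'}\|v\|_{\mathfrak W}.$$
It remains to prove that $\Delta_{t,\varepsilon}(w)\to0$ uniformly on the unit ball of $W^{1,p}$.

Suppose that $w$ is smooth. By Lemma 3.1, we may replace $\phi(Du)$ by $\phi(\nabla u(x)\cdot\omega)$ with error $O(t^\vartheta)$. We may also approximate $k\mathbf 1_{\{|z|>\varepsilon\}}$ in $L^1$ by functions in $C_c(B\setminus\{0\})$, with an error that is small uniformly in $t$. Lemma 4.1 then gives $\Delta_{t,\varepsilon}(w)\to0$.

For general $w$, Lemma 3.1 gives $|\Delta_{t,\varepsilon}(w)|\le C\|w\|_{W^{1,1}}$. If $t<(1-\kappa)t_1$, we may first multiply $w$ by a cutoff equal to $1$ on $\{d<t_1\}$ and supported in $\{d\le2t_1\}$. Hence
$$
|\Delta_{t,\varepsilon}(w)|\le Ct_1^{1/p'}\|w\|_{W^{1,p}}+Ct_1^{-1}\|w\|_{L^1}.
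$$
By Rellich's theorem, the unit ball of $W^{1,p}$ has arbitrarily fine finite $L^1$-nets consisting of smooth members of the ball. Choosing first $t_1$ and then the net proves the uniform convergence. ∎

### 4.3. Proof of Theorem 1.2

(1) As in (4.2), we must show that
$$
R_t(v)=\int\phi(Du)\,v\,D\bar\chi_t\,\mathrm dm+\mathcal M_t(u,v)
$$
tends to zero in $\mathfrak W^*$. Average (3.1) over the levels, and sum (3.2) over $O(L)$ dyadic layers. This shows that $R_t$ depends continuously on $u\in Y$, uniformly for small $t$. So we may take $u$ smooth.

If both ends of a bond lie in $\{t<d<t_0\}$, then with $a=h(x)/d(x)$,
$$
D\bar\chi_t=\frac1{Ld(x)}\,\frac{\log(1+a|z|\,Dd)}{a|z|}.
$$
The last fraction is a Lipschitz function of $Dd\in[-1,1]$, with constant $(1-\kappa)^{-1}$. Replace $Dd$ by $\nabla d\cdot\omega$ and $Du$ by $\nabla u\cdot\omega$, and compare with (1.3). We get
$$
\Big|\int_Bk\,\phi(Du)D\bar\chi_t\,\mathrm dz+\frac{BF_{h/d}(\nabla u,-\nabla d)}{Ld}\Big|\le\frac{Ce(x)}{Ld},\qquad e=d^\vartheta+\int_Bk\,|Dd-\nabla d\cdot\omega|\,\mathrm dz .
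$$
This holds whenever $t/(1-\kappa)<d(x)<t_0/(1+\kappa)$. The other points that contribute to $R_t$ lie in boundedly many dyadic layers, where both terms are $O(1/(Ld))$. They contribute $O(\|v\|_{\mathfrak W}/L)$, by Lemma 2.2(1).

By (2.3) and dominated convergence in the charts, $\tau^{-1}\int_{\{d<\tau\}}e^{p'}\to0$ as $\tau\to0$. So Hölder's inequality and Lemma 2.2(1) give
$$\int_{\{\tau/2<d<\tau\}}e\,|v|\,\frac{\mathrm dx}{d}=o(1)\|v\|_{\mathfrak W}.$$
Averaging over the $O(L)$ dyadic layers proves (1).

(2) If $BF_{h/d}$ is replaced by $BF_0$, then $\mathcal M_t(u,v)$ becomes $-\int v\,\mathcal A(\nabla u)\cdot\nabla\bar\chi_t\,\mathrm dx$. This tends to $\int_{\partial\Omega}\mathcal A(\nabla u)\cdot\nu\,v\,\mathrm d\sigma$, because $\bar\chi_t\to\mathbf 1_\Omega$ in $L^1$ with bounded variation. Sufficiency now follows from the upper bound in Lemma 3.3.

For necessity, work in a chart and take $u=-x_n$, with $v\ge0$ supported in the chart. Then $\nabla u\cdot(-\nabla d)=\partial_nd\ge c$, so the lower bound in Lemma 3.3 applies. Sum over a partition of unity.

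(3) Take $h=\delta d\,(2+\sin\log\log(1/d))$, with $\delta$ small. The function $A(a)=BF_a(1,1)$ is strictly increasing. Substituting $s=\log(1/d)$ gives $\mathcal M_t(u,v)=I(\log(1/t))+o(1)$, where
$$
I(L)=\frac1L\int_0^LA\big(\delta(2+\sin\log s)\big)\,\mathrm ds .
$$
We have $I(e^{2\pi}L)=I(L)$. The function $I$ is not constant, since $(LI)'$ is not. So $\mathcal M_t(u,v)$ has no limit.

The integrals (4.2) are uniformly bounded, by (3.1). If they converged, so would their logarithmic means $\mathcal B(u,\bar\chi_tv)$. By (1), $\mathcal M_t(u,v)$ would then converge, a contradiction. ∎

## 5. Normal derivatives of weak solutions

This section is under the hypotheses of Theorem 1.3. Constants may depend on $u$.

### 5.1. Comparison functions

**Lemma 5.1.** *Let $\ell\in C^2(\Omega)$ satisfy $|\nabla\ell|\le\Gamma$ and $|\nabla^2\ell|\le\Gamma d^{\alpha-1}$. Suppose that*
$$b=\Gamma d^{\alpha-1}\big(\Gamma^{p-2}+|\nabla\ell|^{p-2}\big)\in L^1(\Omega).$$
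*Then $\mathcal L\ell$ is a function, and $|\mathcal L\ell|\le Cb$.*

*Proof.* It suffices to show that $|\mathcal L^\varepsilon\ell|\le Cb$, uniformly in $\varepsilon$. Fix $x$, and put $\xi=\nabla\ell(x)$ and $e=(x-y)/|x-y|$. By Taylor's formula and $(\mathrm A_\phi)$, for $y$ interacting with $x$,
$$
\Big|\phi\Big(\frac{\ell(x)-\ell(y)}{|x-y|}\Big)-\phi(\xi\cdot e)\Big|\le C\Gamma d(x)^{\alpha-1}|x-y|\big(\Gamma^{p-2}+|\xi\cdot e|^{p-2}\big).
$$
The kernel $\gamma(x,y)+\gamma(y,x)$ has a majorant that is radial about $x$ and has uniformly bounded integral. Also $|e_1|^{p-2}$ is integrable on the sphere, since $p>1$. So this difference contributes at most $Cb(x)$.

It remains to estimate the contribution of $\phi(\xi\cdot e)$. Against $\gamma(x,y)$ it vanishes by oddness. Against $\gamma(y,x)$, substitute $z=(x-y)/h(y)$, which has inverse $y=\zeta_z^{-1}(x)$. Subtracting a term that also vanishes by oddness, we obtain
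$$
\int_{|z|>\varepsilon}k(z)\,\frac{\phi(\xi\cdot\omega)}{|z|}\Big[\frac1{h(y)+\nabla h(y)\cdot(x-y)}-\frac1{h(x)}\Big]\mathrm dz .
$$
Near $\partial\Omega$, the bracket is $O(d^{\alpha-1}|z|^2)$ by $(\mathrm A_{\rm reg})$. Away from $\partial\Omega$ it is $O(|z|)$ by $(\mathrm A_h)$. So the integral is at most $C\Gamma^{p-1}d^{\alpha-1}$ in absolute value. ∎

Whitney's extension theorem [15, Chapter VI] gives $g,\lambda\in C^{1,\alpha}(\overline\Omega)\cap C^\infty(\Omega)$ with second derivatives $O(d^{\alpha-1})$ and
$$g=Tu,\qquad \lambda=0,\qquad \nabla\lambda=-\nu\qquad\text{on }\partial\Omega .$$
Modify $\lambda$ away from $\partial\Omega$ so that it is positive in $\Omega$ and, by Sard's theorem, has only nondegenerate critical points. Then $\lambda\asymp d$. Cut off $g$ so that it is supported where $|\nabla\lambda|\ge1/2$. Define
$$
\ell_s=g+s\lambda,\qquad\theta=\frac{u-g}\lambda,\qquad w_s=u-\ell_s=\lambda(\theta-s).
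$$
By Lemma 2.2, $w_s\in\mathfrak W_0$ and $\theta\in L^p(\Omega)$.

Let $b_s$ be the bound in Lemma 5.1 for $\ell_s$, with $\Gamma=C(1+|s|)$. Put $W=d^{\alpha-1}(1+|\nabla\lambda|^{p-2})$. The critical points of $\lambda$ are nondegenerate and $p(2-p)<1$, so $W\in L^1(\Omega)\cap L^p_{\rm loc}(\Omega)$. For some $s_0\ge1$,
$$
\int_{-M}^Mb_s\,\mathrm ds\le C_MW,\qquad b_s\le C|s|^{p-1}W\quad(|s|\ge s_0).\tag{5.1}
$$
This is immediate for $p\ge2$. For $p<2$, the first bound uses $|\nabla\ell_s|\ge|\nabla\lambda||s-s^*(x)|$ for a suitable $s^*(x)$, together with $p-2>-1$. The second uses $|\nabla\ell_s|\ge|s||\nabla\lambda|/2$ for large $|s|$.

In particular, $\mathcal L\ell_s\in L^1$ for a.e. $s$ and for all $|s|\ge s_0$.

### 5.2. Estimates on level sets

Let $\Sigma_s=\phi(Du)-\phi(D\ell_s)$. It has the sign of $Dw_s$.

**Lemma 5.2.** *Suppose that $b_s\in L^1$. Let $E$ be $\{\theta>s\}$ or $\{\theta<s\}$, and put $J=\int_E(|f|+b_s)\,\mathrm dx$. Then, for every Lipschitz function $\psi$ on $\overline\Omega$,*
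$$
\int|\Sigma_s||D\mathbf 1_E|\,\mathrm dm\le CJ,\qquad\Big|\int\Sigma_s\mathbf 1_E(x_z)D\psi\,\mathrm dm\Big|\le CJ\|\psi\|_\infty .
$$

*Proof.* We treat $E=\{w_s>0\}$; the other case is symmetric. The function $H_\eta=\min\{1,(w_s)_+/\eta\}$ is a bounded member of $\mathfrak W_0$, and $\Sigma_sDH_\eta\ge0$. By (2.6),
$$\int\Sigma_sDH_\eta\,\mathrm dm=\int_\Omega(f-\mathcal L\ell_s)H_\eta\,\mathrm dx\le CJ .$$
Letting $\eta\to0$, Fatou's lemma gives the first estimate. Testing with $\psi H_\eta$ gives
$$
\int\Sigma_sH_\eta(x_z)D\psi\,\mathrm dm=\int_\Omega(f-\mathcal L\ell_s)\psi H_\eta\,\mathrm dx-\int\psi\,\Sigma_sDH_\eta\,\mathrm dm .
$$
Both terms on the right are bounded by $CJ\|\psi\|_\infty$. Let $\eta\to0$ and use dominated convergence. ∎

Write $[t]_M=\max\{-M,\min\{t,M\}\}$ and $\theta_M=[\theta]_M$. We use the following standard density fact [1, Section 2.9]: if $\mu$ is a finite measure on $\Omega$, then
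$$
|\mu|(\Omega\cap B_r(y))=o(r^{n-1})\qquad\text{for $\sigma$-a.e. }y\in\partial\Omega.\tag{5.2}
$$

**Lemma 5.3.** *Fix $M>0$ and let $Z=\lambda(x)D\theta_M$. As $t,r\to0$,*
$$
\frac1t\int_{\{d<t\}}|Z|^p\,\mathrm dm\to0,\qquad\frac1{r^n}\int_{\{x\in B_r(y)\}}|Z|^p\,\mathrm dm\to0\quad\text{for a.e. }y\in\partial\Omega.
$$

*Proof.* Put $\Upsilon(Z)=|Z|^p\min\{1,|Z|\}^{(2-p)_+}$. Consider a bond, and a level $s$ strictly between $\theta_M(x)$ and $\theta_M(x_z)$. Then $w_s$ has opposite signs at the two ends, so
$$
|Dw_s|=\frac{\lambda(x)|\theta(x)-s|+\lambda(x_z)|\theta(x_z)-s|}{h|z|}\ge c|Z| .
$$
Since $|D\ell_s|\le C_M$, assumption $(\mathrm A_\phi)$ gives $|\Sigma_s|\ge c_M\Upsilon(Z)/|Z|$. Moreover,
$$\int_{-M}^M|D\mathbf 1_{\{\theta>s\}}|\,\mathrm ds=|D\theta_M|=|Z|/\lambda .$$
Integrate the first estimate of Lemma 5.2 in $s$ and use (5.1):
$$
\int\frac{\Upsilon(Z)}\lambda\,\mathrm dm\le C_M\int_\Omega(|f|+W)\,\mathrm dx<\infty.\tag{5.3}
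$$
For every $\eta>0$ we have $|Z|^p\le\eta^p+C_\eta\Upsilon(Z)$. Since $\lambda\le Cd$, both limits follow from (5.3). For the second, apply (5.2) to the $x$-marginal of $\Upsilon(Z)\lambda^{-1}m$. ∎

Let $u_M=g+\lambda\theta_M=\max\{\ell_{-M},\min\{u,\ell_M\}\}$, which belongs to $\mathfrak W$.

**Lemma 5.4.** *For $M\ge2s_0$ and every Lipschitz $\psi$,*
$$|\mathcal B(u,\psi)-\mathcal B(u_M,\psi)|\le e_M\|\psi\|_\infty,$$
*where $e_M\to0$ as $M\to\infty$.*

*Proof.* Let $E_\pm=\{\pm\theta>M\}$ and
$$
R=\phi(Du)-\phi(Du_M)-\Sigma_M\mathbf 1_{E_+}(x_z)-\Sigma_{-M}\mathbf 1_{E_-}(x_z).
$$
Then $R=0$ unless exactly one end of the bond lies in $E_+$, or exactly one end lies in $E_-$. If exactly one end lies in $E_\pm$, then $Du_M$ is between $Du$ and $D\ell_{\pm M}$, and $|D\psi|\le2\|\psi\|_\infty|D\mathbf 1_{E_\pm}|$. Hence
$$|R\,D\psi|\le4\|\psi\|_\infty\sum_\pm|\Sigma_{\pm M}||D\mathbf 1_{E_\pm}| .$$
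By Lemma 5.2 and (5.1), the estimate holds with
$$e_M=C\int_{\{|\theta|>M\}}\big(|f|+M^{p-1}W\big)\,\mathrm dx .$$

To see that $e_M\to0$, let $t$ be small and test with $v=[w_{s_0}]_{Mt}$. By (2.6), $\int\Sigma_{s_0}Dv\,\mathrm dm\le CMt$. The integrand is nonnegative. It is also at least $c|Dv|^p-C$, because $|Dv|\le|Dw_{s_0}|$ and $D\ell_{s_0}$ is bounded. So Lemma 2.2(2) gives
$$\int_{\{d<t\}}|v|^p\,\mathrm dx\le Ct^p(Mt+t).$$
On $\{t/2<d<t,\ |\theta|>M\}$ we have $|v|\ge cMt$. Therefore
$$
M^{p-1}\big|\{t/2<d<t,\ |\theta|>M\}\big|\le Ct .
$$
Summing over dyadic layers, the region $\{d<t\}$ contributes at most $Ct^\alpha$ to $M^{p-1}\int_{\{|\theta|>M\}}W$, uniformly in $M$.

On $\{d\ge t\}$ we have $M^{p-1}W\mathbf 1_{\{|\theta|>M\}}\le|\theta|^{p-1}W\in L^1$, so dominated convergence applies there. It also applies to the term $|f|$. Let $M\to\infty$ and then $t\to0$. ∎

### 5.3. Proof of Theorem 1.3

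For Lipschitz $\psi$, set $\langle Nu,\psi\rangle=\mathcal B(u,\psi)-\int_\Omega f\psi\,\mathrm dx$. By (2.6), this depends only on $\psi|_{\partial\Omega}$.

Fix an integer $M\ge2s_0$. By Lemma 5.4 and the Riesz representation theorem, $\mathcal B(u_M,\cdot)-\mathcal B(u,\cdot)$ is a measure on $\overline\Omega$ of total variation at most $e_M$. Splitting it into interior and boundary parts, we obtain
$$
\mathcal B(u_M,\psi)=\int_\Omega\psi\,\mathrm d\mu+\langle N_M,\psi\rangle.\tag{5.4}
$$
Here $\mu$ is a finite measure on $\Omega$, and $N_M-Nu$ is a measure on $\partial\Omega$ of total variation at most $e_M$. By (2.1),
$$
Du_M=Dg+\theta_M(x)D\lambda+\frac{\lambda(x_z)}{\lambda(x)}Z.\tag{5.5}
$$

*Step 1: $N_M\in L^\infty(\partial\Omega)$.* Apply (5.4) to $\psi\,(1-d/t)_+$ and let $t\to0$. The $\mu$-term vanishes in the limit. By (5.5), $|\phi(Du_M)|\le C_M(1+|Z|^{p-1})$. So Lemma 5.3 gives
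$$
|\langle N_M,\psi\rangle|\le C_M\limsup_{t\to0}\frac1t\int_{\{d<Ct\}}|\psi|\,\mathrm dx\le C_M\|\psi\|_{L^1(\partial\Omega)} .
$$

*Step 2: blow-up.* Let $y\in\partial\Omega$ be a Lebesgue point of $N_M$ at which (5.2) and the second limit of Lemma 5.3 hold. Almost every $y$ has these properties. Write $\nu=\nu(y)$ and $a=a(y)$.

Let $U$ be a box compactly contained in the half-space $\{x:x\cdot\nu<0\}$. On $y+rU$ we have $\lambda\asymp r$ and $h\le Cr$. By (2.4) and Lemma 5.3,
$$
r^{-n}\int_{y+rU}\big(r^p|\nabla K\theta_M|^p+|\theta_M-K\theta_M|^p\big)\,\mathrm dx\to0 .
$$
Apply Poincaré's inequality on an exhaustion of the half-space by boxes, and recall that $|\theta_M|\le M$. It follows that every sequence $r\to0$ has a subsequence, and a constant $c_*$, such that
$$r^{-n}\int_{\Omega\cap B_{Rr}(y)}|\theta_M-c_*|^p\,\mathrm dx\to0\qquad\text{for every }R.$$
Put $\xi=\nabla g(y)-c_*\nu$. By (5.5) and Lemma 5.3, along this subsequence,
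$$
r^{-n}\int_{\{x\in B_{Rr}(y)\}}|Du_M-\xi\cdot\omega|^p\,\mathrm dm\to0.\tag{5.6}
$$

Take $\psi\in C_c^\infty(\mathbb R^n)$ with $\int_{\nu^\perp}\psi=1$, and put $\psi_r(x)=\psi((x-y)/r)$. Then $|D\psi_r|\le C/r$, and $D\psi_r$ vanishes unless $x\in B_{Rr}(y)$ for some fixed $R$. By (2.1) and a change of variables,
$$
r^{1-n}\int_\Omega D\psi_r\,\mathrm dx=r^{1-n}\int_0^1\int_\Omega\frac{\omega\cdot\nabla\psi_r(x)}{1+\tau z\cdot\nabla h(\zeta_{\tau z}^{-1}x)}\,\mathrm dx\,\mathrm d\tau\ \longrightarrow\ \omega\cdot\nu\int_0^1\frac{\mathrm d\tau}{1-\tau a\,\nu\cdot z}.
$$
Here we used $\nabla h\to-a\nu$ at $y$, and $r^{1-n}\int_\Omega\nabla\psi_r\to\nu$. Together with (5.6), this gives
$$r^{1-n}\mathcal B(u_M,\psi_r)\to BF_a(\xi,\nu).$$
By (5.4) and the choice of $y$, the same quantity tends to $N_M(y)$. Thus
$$
N_M(y)=\Lambda(y,c_*),\qquad\text{where }\Lambda(y,s)=BF_{a(y)}\big(\nabla g(y)-s\nu(y),\nu(y)\big).
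$$
By Lemma 3.3, this equation determines $c_*$, so $c_*$ does not depend on the subsequence. Hence $\theta_M$ has an approximate limit $c_M(y)$ at $y$, and $N_M(y)=\Lambda(y,c_M(y))$.

*Step 3: removal of the truncation.* For $M'>M$ we have $c_M=[c_{M'}]_M$ a.e. So $c_M=[\theta_*]_M$ for some $\theta_*:\partial\Omega\to[-\infty,\infty]$.

Since $e_M\to0$, the sequence $N_M$ is Cauchy in $L^1(\partial\Omega)$, with limit $Nu$. By Lemma 3.3, $|\Lambda(y,s)|\to\infty$ as $|s|\to\infty$. Hence $\theta_*$ is finite a.e., and $Nu=\Lambda(\cdot,\theta_*)\in L^1(\partial\Omega)$.

Choosing $M>|\theta_*(y)|$ shows that $\theta$ itself has approximate limit $\theta_*(y)$ at $y$. Since $u=g+\lambda\theta$, the approximate gradient of $u$ at $y$ is $\nabla g(y)-\theta_*(y)\nu(y)$. This proves the theorem for Lipschitz $v$.

Finally, let $v\in\mathfrak W$ be bounded. Then $v-Kv$ is covered by (2.6), and $Kv$ is a $W^{1,p}$-limit of uniformly bounded Lipschitz functions. The identity for $v$ follows by dominated convergence. ∎

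## 6. The natural domain of the operator

*Proof of Theorem 1.4.* For $u\in\mathcal D$, the functional $v\mapsto\mathcal B(u,v)-\int_\Omega v\,\mathcal Lu$ vanishes on $\mathfrak W_0$. By Lemma 2.2 it factors uniquely through $T$, and this defines $Nu$. The map $N$ is continuous because $u\mapsto\phi(Du)$ is continuous from $\mathfrak W$ to $L^{p'}(m)$.

Let $\Phi$ be the primitive of $\phi$ with $\Phi(0)=0$. Given $G\in[W^{1-1/p,p}(\partial\Omega)]^*$, minimize the convex coercive functional
$$\int\Phi(Du)\,\mathrm dm+\frac1p\|u\|_{L^p}^p-\langle G,Tu\rangle$$
over the reflexive space $\mathfrak W$. The minimizer satisfies $\mathcal Lu=-|u|^{p-2}u\in L^{p'}$ and $Nu=G$. So $N$ is onto.

Now assume $(\mathrm A_{\rm reg})$, and let $u\in\mathcal D$ and $f=\mathcal Lu$. Choose $v_i\in C^\infty(\overline\Omega)$ such that $G_i=v_i-Ku\to0$ in $W^{1,p}$. Let $u_i$ minimize $\int\Phi(Dw)\,\mathrm dm-\int_\Omega fw\,\mathrm dx$ over $w\in v_i+\mathfrak W_0$. It exists by Lemma 2.2(2). Then $\mathcal Lu_i=f$ and $Tu_i\in C^{1,\alpha}(\partial\Omega)$.

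Since $u_i-u-G_i\in\mathfrak W_0$,
$$
\int\big(\phi(Du_i)-\phi(Du)\big)(Du_i-Du)\,\mathrm dm=\int\big(\phi(Du_i)-\phi(Du)\big)DG_i\,\mathrm dm .
$$
This identity first bounds $Du_i$ in $L^p(m)$, and then shows that the left side tends to zero. By $(\mathrm A_\phi)$, with Hölder's inequality if $p<2$, it follows that $Du_i\to Du$ in $L^p(m)$. Lemma 2.2(2) then gives $u_i\to u$ in $\mathfrak W$, and hence in $\mathcal D$.

By Theorem 1.3, $Nu_i=BF_a(\nabla u_i,\nu)$ when tested against Lipschitz functions, which are dense in $W^{1-1/p,p}(\partial\Omega)$. The last assertion follows from the continuity of $N$. ∎

## 7. Conclusion

The Green's identity holds for every $1<p<\infty$, every admissible singularity of the kernel, and every $W^{2,r}$ space for which its boundary term always converges absolutely. Under $(\mathrm A_{\rm reg})$, its flux is attained pointwise by weak solutions with regular boundary values. It also determines the flux of every function in the natural domain.

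Two questions remain open here. We have not proved Theorem 1.3 on general Lipschitz domains, where the comparison functions need not satisfy $\mathcal L\ell_s\in L^1$. We have also not shown that regular Neumann data force a regular trace. For Neumann solutions, the boundary condition is therefore established in the sense of Theorem 1.4, and pointwise only when the trace is of class $C^{1,\alpha}$. Convergence rates of the kind studied in [4, 7], and nonlocal divergence theorems such as [5], concern the local limit, whereas all results above are for a fixed horizon. For background on the underlying models, see [12].
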